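\documentclass[12pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

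\title[Global linearization of semicocycles]{Global linearization of holomorphic semicocycles and the Poincar\'e condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider holomorphic semicocycles with values in a unital Banach algebra $\A$ over a semigroup on a bounded taut domain in $\C^n$. The semigroup has a fixed point, which need not be attractive. We determine when all semicocycles whose generator takes a given value $B_0$ at this point are linearizable. If $\A$ is not commutative modulo its radical, this happens if and only if the eigenvalues $\lambda_j$ at the fixed point lie in the Poincar\'e domain and the operators $\ip{k}{\lambda}-\ad_{B_0}$, $k\neq0$, are onto. If $\A$ is commutative, it happens if and only if the numbers $|\ip{k}{\lambda}|$ have a subexponential lower bound. This settles the problem for every semisimple algebra and, on the unit disk, for every algebra.
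\end{abstract}

\maketitle

\section{Introduction}

Cocycles arise as fundamental solutions of linear differential equations whose coefficients are driven by a flow (see, \emph{e.g.}, \cite{CL}). A basic question about such an equation is whether a change of the unknown makes its coefficients constant. For scalar holomorphic semicocycles on the unit disk $\D$, questions of this kind were treated in \cite{Ko,JTTY}.

Elin, Jacobzon and Katriel \cite{EJK1} took up this linearization problem for semicocycles on $\D$ with values in a Banach algebra. They proved that, over a semigroup with an attractive fixed point, a non-resonance condition guarantees linearizability, and that the condition is sharp for finite-dimensional algebras. In \cite{EJK2,EJK3} they passed to domains in Banach spaces. The paper \cite{EJK3} gives sufficient conditions on the generator, and characterizes linearizability by the existence of a certain limit, again for an attractive fixed point.

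Here we look for conditions which are both necessary and sufficient, in any finite number of variables, and without assuming that the fixed point is attractive or that the semigroup is linearizable. It turns out that in several variables resonance is not the only obstruction. There is a second one, which is global and is caused by non-commutativity.

\medskip

We first fix the notation. Throughout, $\A$ is a complex unital Banach algebra, $\A_*$ is its group of invertible elements, and $\rad\A$ is its Jacobson radical. The spectrum and the spectral radius are written $\sigma(\cdot)$ and $r(\cdot)$. As in \cite{EJK1}, we put $\ad_{B_0}a=aB_0-B_0a$.

Let $\DD\subset\C^n$ be a bounded \emph{taut} domain. This means that a locally uniform limit of holomorphic mappings from a domain into $\DD$ has its range either in $\DD$ or in $\partial\DD$. All bounded convex domains and all bounded pseudoconvex domains with $C^1$ boundary are taut, and taut domains are pseudoconvex (see \cite{Ab1}).

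Let $\Ff=\{F_t\}_{t\ge0}$ be a continuous semigroup of holomorphic self-mappings of $\DD$, with $F_0=\mathrm{id}$. By \cite{Ab2} it has a generator $f\in\Hol(\DD,\C^n)$, so that $\frac{d}{dt}F_t=f\circ F_t$. We assume that $\Ff$ has a fixed point in $\DD$, and place it at $0$. We put $A=f'(0)$ and denote by $\lambda_1,\dots,\lambda_n$ the eigenvalues of $-A$. For a multi-index $k\in\Z_+^n$, where $\Z_+=\{0,1,2,\dots\}$, we write $|k|=\sum k_j$ and $\ip{k}{\lambda}=\sum k_j\lambda_j$.

\begin{defin}
A semicocycle over $\Ff$ is a family $\{\Gamma_t\}_{t\ge0}\subset\Hol(\DD,\A)$, continuous in $(t,z)$, such that $\Gamma_0=1$ and $\Gamma_{t+s}(z)=\Gamma_t(F_s(z))\Gamma_s(z)$.
\end{defin}

By \cite[Theorems 4.2, 5.1 and 5.2]{EJK2}, semicocycles are exactly the solutions of the problems
\begin{equation}\label{evol}
\frac{d}{dt}\Gamma_t(z)=B(F_t(z))\Gamma_t(z),\qquad \Gamma_0(z)=1,
\end{equation}
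with $B\in\Hol(\DD,\A)$. One calls $B$ the generator of the semicocycle.

\begin{defin}
Semicocycles $\Gamma$ and $\widetilde\Gamma$ are cohomologous if
\begin{equation}\label{cohom}
\Gamma_t(z)=M(F_t(z))^{-1}\widetilde\Gamma_t(z)M(z)
\end{equation}
for some $M\in\Hol(\DD,\A_*)$. A semicocycle is linearizable if it is cohomologous to $e^{tC}$ for some $C\in\A$. We call $B_0\in\A$ rigid over $\Ff$ if every semicocycle over $\Ff$ with $B(0)=B_0$ is linearizable.
\end{defin}

In these terms, the main theorem of \cite{EJK1} states that $B_0$ is rigid whenever
\begin{equation}\label{old}
\DD=\D,\qquad \Re\lambda>0,\qquad \sigma(\ad_{B_0})\cap\lambda\N=\emptyset .
\end{equation}
We study two questions.
\begin{itemize}
\item[(Q1)] Exactly which elements $B_0$ are rigid over a given semigroup?
\item[(Q2)] Over which semigroups is the cohomology class of a semicocycle determined by finitely many Taylor coefficients of its generator?
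\end{itemize}
The answers involve the Poincar\'e condition
\begin{equation}\label{P}\tag{P}
0\notin\conv\{\lambda_1,\dots,\lambda_n\}
\end{equation}
and the surjectivity condition
\begin{equation}\label{S}\tag{S}
\ip{k}{\lambda}-\ad_{B_0}\ \text{ maps $\A$ onto $\A$ for every }k\in\Z_+^n\setminus\{0\}.
\end{equation}

Our main result, Theorem~\ref{th-main}, answers (Q1) as follows: \emph{if $\A/\rad\A$ is not commutative, then $B_0$ is rigid if and only if \eqref{P} and \eqref{S} hold.} This applies to $M_m(\C)$ with $m\ge2$, to the algebra of bounded operators on any Banach space of dimension at least two, and to every non-commutative unital $C^*$-algebra. For these algebras no arithmetic property of the $\lambda_j$ can replace \eqref{P}. For commutative algebras, by contrast, the exact condition is arithmetic (Theorem~\ref{th-comm}). On the disk, for every algebra and every $\lambda\ne0$, the exact condition is \eqref{S}, which is strictly weaker than \eqref{old} even if $\Re\lambda>0$ (Proposition~\ref{pr-res} and Example~\ref{ex-shift}).

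As for (Q2), we show in Section~\ref{sect-cohom} that under \eqref{P} an explicit number of Taylor coefficients determines the cohomology class, whether or not there are resonances. If \eqref{P} fails and $\A/\rad\A$ is not commutative, no finite number does (Theorem~\ref{th-main}).

The local part of the argument is not new in substance. It combines Poincar\'e's method (see \cite{Ar}, and \cite{OV} for a related result on vector bundles over contractions) with the limit formula of \cite{EJK3}. The main new steps are the passage from a neighborhood of a non-attractive fixed point to the whole domain, and the proof that \eqref{P} is necessary. For the latter we borrow two ideas: Herman's lower bound for Lyapunov exponents \cite{He}, and the realization of a prescribed holonomy by smooth gluing followed by a $\bar\partial$-correction, as in the work of P\'erez-Marco and Yoccoz on foliations \cite{PY}. You and Zhou \cite{YZ} embedded analytic cocycles which are close to constants, and certain others, into quasi-periodic linear systems on a torus. We need a system which is far from constant and is holomorphic on a whole bidisk.

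\section{Cohomology of semicocycles}\label{sect-cohom}

In this section we classify semicocycles under condition \eqref{P}. We begin with some facts about $\Ff$ which do not depend on this condition.

By the Cauchy estimates, $F_t'(0)=e^{tA}$ is bounded for $t\ge0$. Hence $\Re\lambda_j\ge0$, and the purely imaginary eigenvalues are semisimple. We number the eigenvalues so that
\[
\lambda_j=-i\omega_j,\ \ \omega_j\in\R\quad(1\le j\le d),\qquad \Re\lambda_j>0\quad(j>d).
\]
Then \eqref{P} says that $\omega_1,\dots,\omega_d$ are all positive or all negative. This includes the attractive case $d=0$.

Write $\partial_fg(z)=g'(z)f(z)$, and let $J_m$ be the space of $m$-jets at $0$ of scalar functions vanishing at $0$. The operator $\partial_f$ acts on $J_m$ and is block triangular with respect to the degree. Its diagonal block on the homogeneous polynomials of degree $j$ is $D_jp(z)=p'(z)Az$. Putting $A$ in triangular form, one sees that
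\begin{equation}\label{spec}
\sigma(D_j)=\{-\ip{k}{\lambda}:\ |k|=j\}.
\end{equation}

Let $\Ss$ be the closure of $\Ff$ under locally uniform convergence. Its elements fix $0$, so by tautness they map $\DD$ into $\DD$. By Montel's theorem $\Ss$ is a compact commutative semigroup. In particular, for each compact $K\subset\DD$ the set $\Ss(K)=\bigcup_{\phi\in\Ss}\phi(K)$ is compact in $\DD$. The mapping $\rho$ in the next lemma is the limit retraction of Bedford and Abate \cite{Be,Ab1}.

\begin{lemma}\label{lem-str}
There is a family $\{\Psi_t\}_{t\in\R}\subset\Ss$ with the following properties.
\begin{itemize}
\item[(i)] $F_s\circ\Psi_t=\Psi_t\circ F_s=\Psi_{s+t}$ for $s\ge0$, and $\rho:=\Psi_0$ satisfies $\rho\circ\rho=\rho$.
\item[(ii)] $F_t-\Psi_t\to0$ exponentially as $t\to+\infty$, uniformly on each compact set.
\item[(iii)] Let $g$ be a holomorphic mapping of $\DD$ into a Banach space, with $g(0)=0$. Each Taylor coefficient of order $m$ of $g\circ\Psi_t$ at $0$ is a linear combination of the functions $e^{i\ip{k}{\omega}t}$, where $k\in\Z_+^d$ and $1\le|k|\le m$.
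\end{itemize}
Moreover, there are $h_1,\dots,h_d\in\Hol(\DD,\D)$ which vanish at $0$, have linearly independent differentials there, and satisfy $h_j\circ F_t=e^{i\omega_jt}h_j$.
\end{lemma}

\begin{proof}
(i) Choose $t_j\ge0$ such that $t_{j+1}-2t_j\to\infty$ and $F_{t_j}\to\phi\in\Ss$, and put $s_j=t_{j+1}-t_j$. Along a subsequence, $F_{s_j}\to\rho$ and $F_{s_j-t_j}\to\psi$. Then $\rho\circ\phi=\phi$ and $\phi\circ\psi=\rho$, whence $\rho\circ\rho=\rho$. For $t\ge0$ put $\Psi_t=\rho\circ F_t$. If $\phi_t$ is a limit point of $F_{s_j-t}$, then $\rho\circ\phi_t$ is the inverse of $\Psi_t$ in the commutative semigroup $\rho\circ\Ss$, whose unit is $\rho$. Denoting this inverse by $\Psi_{-t}$, we get (i).

(ii) Put $\Delta_t=F_t-\Psi_t$. Both $F_{s_j}$ and $F_{s_j}\circ\rho$ tend to $\rho$, and
\[
\Delta_{t+s_j}=F_t\circ F_{s_j}-F_t\circ F_{s_j}\circ\rho .
\]
Since $\Ff$ is equicontinuous on compact sets, $\Delta_t\to0$ locally uniformly, and hence so does the derivative $\Delta_t'$. Let $K=\Ss(K)$ be compact, and let its closed $\eta$-neighborhood $K'$ lie in $\DD$. Choose $T>0$ with $\|\Delta_T'\|\le\frac12$ on $K'$. As $\Delta_T\circ\rho=0$, for $z\in K$ with $|z-\rho(z)|\le\eta$ we have
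\[
|\Delta_0(F_T(z))|=|\Delta_T(z)-\Delta_T(\rho(z))|\le\tfrac12|\Delta_0(z)|.
\]
Since $\Delta_t=\Delta_0\circ F_t$, it follows that $|\Delta_{t+T}|\le\frac12|\Delta_t|$ on $K$ for all large $t$.

(iii) Composition with $F_s$ acts on $J_m$ as $e^{s\partial_f}$. By (i), for every real $t$ the $m$-jet of $g\circ\Psi_t$ is obtained by applying $e^{t\partial_f}$ to that of $g\circ\rho$. By \eqref{spec}, its coefficients are sums of polynomials in $t$ multiplied by $e^{-\ip{k}{\lambda}t}$, $1\le|k|\le m$. They are bounded on $\R$ by the Cauchy estimates. So only constant polynomials and imaginary exponents occur, and $\ip{k}{\lambda}$ is imaginary only if $k_j=0$ for $j>d$.

Finally, take independent linear functionals $\ell_j$ with $\ell_jA=i\omega_j\ell_j$ and $|\ell_j|\le\frac12$ on $\DD$. Any limit point $h_j$ of the means $\frac1T\int_0^Te^{-i\omega_jt}\ell_j\circ F_t\,dt$ as $T\to\infty$ satisfies $h_j(0)=0$, $h_j'(0)=\ell_j$ and $h_j\circ F_t=e^{i\omega_jt}h_j$.
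\end{proof}

For $\tau\in\C$, let $F_s^\tau$ be the local flow of the vector field $\tau f$ in $\DD$. If $d>0$, trajectories of $\Ff$ need not approach $0$. We show that under \eqref{P} they can be continued towards $0$ in imaginary time.

\begin{lemma}\label{lem-imag}
Assume \eqref{P}. There is $\tau\in\{i,-i\}$ such that $F_s^\tau(\rho(z))$ is defined for all $s\ge0$ and $z\in\DD$, and tends to $0$ as $s\to\infty$, locally uniformly in $z$.
\end{lemma}

\begin{proof}
Let all $\omega_j$ be positive; in the other case one uses the lower half-plane. For $\Im\zeta>0$, let $\Psi_\zeta(z)\in\C^n$ be the Poisson integral of the bounded continuous function $t\mapsto\Psi_t(z)$. The mappings $\Psi_\zeta$ are holomorphic on $\DD$ and uniformly bounded. By Lemma~\ref{lem-str}(iii), each of their Taylor coefficients at $0$ is a linear combination of functions $e^{i\nu\zeta}$ with $\nu>0$. Hence $\partial\Psi_\zeta/\partial\bar\zeta$ has zero Taylor series, so $\Psi_\zeta(z)$ is holomorphic in $\zeta$ for every $z\in\DD$. Also, the coefficients of $\Psi_{is}$ tend to $0$, so $\Psi_{is}\to0$ locally uniformly by Montel's theorem.

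Let $W$ be the set of $z\in\DD$ for which $\{\Psi_\zeta(z):\Im\zeta\ge0\}$ is relatively compact in $\DD$. It contains $0$, and it is open by equicontinuity. Let $\psi$ be a continuous plurisubharmonic exhaustion function of $\DD$, and let $K\subset\DD$ be compact. For $z\in W\cap K$ the function $\psi(\Psi_\zeta(z))$ is bounded and subharmonic in $\zeta$, and continuous up to the real axis. Therefore $\Psi_\zeta(z)$ lies in the compact set $\{\psi\le\max_{\Ss(K)}\psi\}$. This shows that $W$ is closed in $\DD$, so $W=\DD$.

The function $\Psi_\zeta(z)-\int_0^\zeta f(\Psi_\xi(z))\,d\xi$ is now defined and continuous for $\Im\zeta\ge0$ and holomorphic for $\Im\zeta>0$. By Lemma~\ref{lem-str}(i) it is constant on $\R$, hence constant. Thus $\Psi_{is}(z)=F_s^i(\rho(z))$.
\end{proof}

We turn to semicocycles $\Gamma$ and $\widetilde\Gamma$ with generators $B$ and $\widetilde B$. Let $\Gamma_s^\tau$ be the solution of \eqref{evol} with $B$ and $F_s$ replaced by $\tau B$ and $F_s^\tau$, and define $\widetilde\Gamma_s^\tau$ in the same way. These solutions take invertible values. Introduce the operators
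\[
T_s^\tau(z)a=\widetilde\Gamma_s^\tau(z)^{-1}\,a\,\Gamma_s^\tau(z),\qquad a\in\A .
\]
They satisfy $T^\tau_{s+s'}(z)=T^\tau_s(z)T^\tau_{s'}(F_s^\tau(z))$. For any $\A$-valued mapping $P$ holomorphic near the trajectory,
\begin{equation}\label{transport}
\frac{d}{ds}\,T_s^\tau(z)P(F_s^\tau(z))
=\tau\,T_s^\tau(z)\bigl[(\partial_fP+PB-\widetilde BP)(F_s^\tau(z))\bigr].
\end{equation}
Taking $\tau=1$, we see that \eqref{cohom} is equivalent to
\begin{equation}\label{pde}
\partial_fM+MB-\widetilde BM=0 .
\end{equation}
Under \eqref{P}, we put
\[
B_0=B(0),\qquad \delta=\dist\bigl(0,\conv\sigma(A)\bigr),\qquad
N=\bigl\lfloor r(\ad_{B_0})/\delta\bigr\rfloor,
\]
and consider the truncated equation
\begin{equation}\label{trunc}
\partial_fP+PB-\widetilde BP=O(|z|^{N+1}).
\end{equation}
The proof of the next lemma uses the limit formula of \cite{EJK3} along a complex direction of time.

\begin{lemma}\label{lem-loc}
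Assume \eqref{P}. If a polynomial $P$ with $P(0)=1$ satisfies \eqref{trunc}, then \eqref{pde} has a holomorphic solution near $0$ with $M(0)=1$.
\end{lemma}

\begin{proof}
At $z=0$, \eqref{trunc} gives $\widetilde B(0)=B_0$. Choose $\tau$ with $|\tau|=1$ and $\sigma(\tau A)\subset\{\Re\zeta\le-\delta\}$. Choose $0<\delta'<\delta''<\delta$ and $r'>r(\ad_{B_0})$ with $(N+1)\delta'>r'$. Pass to equivalent norms on the Banach spaces $\C^n$ and $\A$ in which $\|e^{s\tau A}\|\le e^{-\delta''s}$ for $s\ge0$ and $\|\ad_{B_0}\|<r'$. For $z$ in a small ball about $0$, the operator $a\mapsto aB(z)-\widetilde B(z)a$ has norm at most $r'$, and Gronwall's inequality gives
\[
|F_s^\tau(z)|\le e^{-\delta's}|z|,\qquad \|T_s^\tau(z)\|\le e^{r's},\qquad s\ge0 .
\]
So the right-hand side of \eqref{transport} is $O(e^{(r'-(N+1)\delta')s})$, and
\[
M(z)=\lim_{s\to\infty}T_s^\tau(z)P(F_s^\tau(z))
\]
exists uniformly on this ball. We have $M(0)=1$ and $M(z)=T_s^\tau(z)M(F_s^\tau(z))$. Differentiation at $s=0$ yields \eqref{pde}.
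\end{proof}

\begin{theorem}\label{th-jet}
Assume \eqref{P}, and let $\A$ be arbitrary. The semicocycles generated by $B$ and $\widetilde B$ are cohomologous on $\DD$ if and only if \eqref{trunc} has a polynomial solution $P$ of degree at most $N$ with $P(0)\in\A_*$. In particular, they are cohomologous if $B-\widetilde B=O(|z|^{N+1})$.
\end{theorem}

\begin{proof}
If $M$ solves \eqref{pde}, its Taylor polynomial of degree $N$ solves \eqref{trunc}.

Conversely, replacing $P$ by $P(0)^{-1}P$ and $\widetilde B$ by $P(0)^{-1}\widetilde BP(0)$, we may assume that $P(0)=1$. Lemma~\ref{lem-loc} gives an invertible solution $M$ of \eqref{pde} on an open neighborhood $U$ of $0$.

Let $V\ni0$ be a relatively compact subdomain of $\DD$, and take $\tau$ from Lemma~\ref{lem-imag}. There is $s$ with $F_s^\tau(\rho(\overline V))\subset U$. The set of points at which $F_s^\tau$ is defined and has its value in $U$ is open and contains $\rho(\overline V)$. Since $\rho\in\Ss$, it also contains $F_t(\overline V)$ for some $t\ge0$. The mapping
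\[
M_V(z)=T_t^1(z)\,T_s^\tau(F_t(z))\,M\bigl(F_s^\tau(F_t(z))\bigr)
\]
is then holomorphic on $V$, with values in $\A_*$. For $z$ close to $0$, both arcs of trajectories in this formula stay in $U$, so $M_V(z)=M(z)$ by \eqref{transport}. Exhausting $\DD$ by an increasing sequence of such subdomains, we extend $M$ to an element of $\Hol(\DD,\A_*)$. It satisfies \eqref{pde} by the identity theorem.
\end{proof}

\section{Linearization of semicocycles}

\subsection{Resonances}

Suppose that $\Gamma_t(z)=M(F_t(z))^{-1}e^{tC}M(z)$. As noted in \cite{EJK1}, we can replace $M$ by $M(0)^{-1}M$ and $C$ by $M(0)^{-1}CM(0)$. We may therefore assume that $M(0)=1$, and then $C=B_0$. Equation \eqref{pde} becomes
\begin{equation}\label{lin}
\partial_fM+\ad_{B_0}M+M(B-B_0)=0,\qquad M(0)=1 .
\end{equation}
We also record that, for every compact $K\subset\DD$, a linearizable semicocycle satisfies
\begin{equation}\label{growth}
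\max_{z\in K}\|\Gamma_t(z)\|\le C_K\,e^{t\|B_0\|},\qquad t\ge0,
\end{equation}
because $\Ss(K)$ is compact.

\begin{propo}\label{pr-res}
Let $\A$ be arbitrary. If $B_0$ is rigid, then \eqref{S} holds. If \eqref{P} and \eqref{S} hold, then $B_0$ is rigid.
\end{propo}

\begin{proof}
Suppose that \eqref{S} fails for $k$, with $m=|k|$ minimal, and put $\nu=\ip{k}{\lambda}$. By \eqref{spec}, $-\nu$ is an eigenvalue of $\partial_f$ on $J_m$ but not on $J_{m-1}$. Take a linear functional $\phi\ne0$ on $J_m$ with $\phi\circ\partial_f=-\nu\phi$. It does not descend to the quotient $J_{m-1}$, so $\phi(p)=1$ for some homogeneous polynomial $p$ of degree $m$. Choose $a$ outside the range of $\nu-\ad_{B_0}$ and put $B(z)=B_0+p(z)a$. If $M=1+M_1$ solved \eqref{lin}, we would have
\[
\partial_fM_1+\ad_{B_0}M_1+p\,a=O(|z|^{m+1}).
\]
Applying $\phi$ to the $m$-jets, which lie in $J_m\otimes\A$, gives $(\nu-\ad_{B_0})\phi(M_1)=a$. This is impossible, so $B_0$ is not rigid.

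Now assume \eqref{P} and \eqref{S}. Write $M=1+\sum_{j\ge1}m_j$ with $m_j$ homogeneous of degree $j$. The part of degree $j$ of \eqref{lin} has the form
\begin{equation}\label{homol}
(D_j+\ad_{B_0})m_j=q_j,
\end{equation}
where $q_j$ is determined by $f$, $B$ and $m_1,\dots,m_{j-1}$. In a basis in which $D_j$ is triangular, $D_j+\ad_{B_0}$ is a finite triangular matrix of operators on $\A$. Its diagonal entries $\ad_{B_0}-\ip{k}{\lambda}$ are onto, so it is onto. Solving \eqref{homol} for $j=1,\dots,N$, we obtain a solution of \eqref{trunc} with $\widetilde B=B_0$, and Theorem~\ref{th-jet} applies.
\end{proof}

The next example shows that surjectivity cannot be replaced by invertibility in the first assertion. Thus the spectral condition in \eqref{old} is not necessary.

\begin{example}\label{ex-shift}
Let $F_t(z)=e^{-t}z$ on $\D$, so that $\lambda=1$. Let $\A$ be the algebra of bounded operators on $\ell^2\oplus\C$, let $V$ be the unilateral shift on $\ell^2$, and put $B_0=(1+V/3)\oplus0$. The operator $k-\ad_{B_0}$ sends the block matrix $(a_{jl})$ to
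\[
\begin{pmatrix}
ka_{11}-(a_{11}V-Va_{11})/3 & (k+1+V/3)a_{12}\\
a_{21}(k-1-V/3) & ka_{22}
\end{pmatrix}.
\]
For $k\ge1$ all four block mappings are invertible, except that for $k=1$ we get $a_{21}\mapsto-a_{21}V/3$. This mapping has a kernel, but it is onto since $V^*V=1$. Hence $1\in\sigma(\ad_{B_0})$, and yet $B_0$ is rigid.
\end{example}

\subsection{The commutative case}

For commutative algebras the problem reduces to a linear equation, and the answer depends only on the size of the divisors $\ip{k}{\lambda}$.

\begin{theorem}\label{th-comm}
Let $\A$ be commutative and $B_0\in\A$. Then $B_0$ is rigid over $\Ff$ if and only if for every $\varepsilon>0$ there is $c>0$ such that
\begin{equation}\label{subexp}
|\ip{k}{\lambda}|\ge c\,e^{-\varepsilon|k|}\qquad\text{for all }k\in\Z_+^n\setminus\{0\}.
\end{equation}
\end{theorem}

\begin{proof}
If $k_j>0$ for some $j>d$, then $\Re\ip{k}{\lambda}\ge\Re\lambda_j>0$. So \eqref{subexp} is a condition only on the numbers $\ip{k}{\omega}$, $k\in\Z_+^d\setminus\{0\}$. Let $\Omega$ be the set of these numbers. For $\nu\in\Omega$, let $m(\nu)$ be the least $|k|\ge1$ with $\ip{k}{\omega}=\nu$.

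Assume \eqref{subexp}, and put $g=B-B_0$. It suffices to find $u\in\Hol(\DD,\A)$ with $\partial_fu=g$, since $M=e^{u(0)-u}$ then solves \eqref{lin}. Write $\|\cdot\|_K$ for the supremum norm on $K$, and fix a closed ball $U$ about $0$ with $2U\subset\DD$. The three-circles theorem, applied along chains of balls, gives for each compact $K\subset\DD$ a compact $K'\subset\DD$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{twoconst}
\|v\|_K\le\|v\|_U^{\gamma}\,\|v\|_{K'}^{1-\gamma},\qquad v\in\Hol(\DD,\A).
\end{equation}

For $\nu\in\Omega$, the means $\frac1T\int_0^Te^{-i\nu t}g\circ\Psi_t\,dt$ are bounded on $K$ by $\|g\|_{\Ss(K)}$. By Lemma~\ref{lem-str}(iii), their Taylor coefficients converge as $T\to\infty$. Hence they converge uniformly on $U$ and, by \eqref{twoconst}, locally uniformly on $\DD$. The limit $g_\nu$ satisfies $g_\nu\circ F_t=e^{i\nu t}g_\nu$, so $\partial_fg_\nu=i\nu g_\nu$. It vanishes at $0$ to order at least $m(\nu)$. The Schwarz lemma and \eqref{twoconst} therefore give
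\[
\|g_\nu\|_K\le C_K\,2^{-\gamma m(\nu)} .
\]
At most $(m+1)^d$ numbers $\nu$ have $m(\nu)=m$. So $\sum g_\nu$ converges locally uniformly, and comparison of Taylor coefficients shows that its sum is $g\circ\rho$. Put
\[
u=\sum_{\nu\in\Omega}\frac{g_\nu}{i\nu}-\int_0^\infty(g-g\circ\rho)\circ F_t\,dt .
\]
The series converges locally uniformly by \eqref{subexp}, and the integral does so by Lemma~\ref{lem-str}(ii). We get $\partial_fu=g\circ\rho+(g-g\circ\rho)=g$.

Conversely, let $B_0$ be rigid. By Proposition~\ref{pr-res}, $0\notin\Omega$. For $g\in\Hol(\DD,\C)$ with $g(0)=0$ and for $z\in\DD$, put $I(t)=\int_0^tg(F_s(z))\,ds$. Linearizing the semicocycle generated by $B_0+g$ gives $e^{I(t)}=M(F_t(z))^{-1}M(z)$. Since $\Ss(\{z\})$ is compact, $\Re I$ is bounded. The same argument for $ig$ shows that $I$ is bounded.

Suppose that \eqref{subexp} fails. Then there are $\varepsilon>0$ and multi-indices $k^{(j)}\in\Z_+^d$, with strictly increasing lengths $n_j$, such that the numbers $\nu_j=\ip{k^{(j)}}{\omega}$ are distinct and $0<|\nu_j|\le e^{-3\varepsilon n_j}$. We may assume that $k^{(j)}/n_j\to\kappa$. With $h_l$ from Lemma~\ref{lem-str}, put
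\[
e_j=\prod_{l}h_l^{k^{(j)}_l},\qquad
\varphi=\prod_{\kappa_l>0}|h_l|^{\kappa_l},\qquad
b=\sup_\DD\varphi,\qquad c_j=(e^{2\varepsilon}/b)^{n_j}.
\]
Choose $\eta\in(0,1)$ with $b^{-\eta}\le e^{\varepsilon/2}$. For large $j$ we have $k^{(j)}\ge(1-\eta)n_j\kappa$ coordinatewise, so $|e_j|\le(be^{\varepsilon/2})^{n_j}$ on $\DD$. Hence $g=\sum\nu_jc_je_j$ converges uniformly on $\DD$. Since $e_j\circ F_t=e^{i\nu_jt}e_j$, integration by parts gives
\[
|\nu_jc_je_j(z)|=\lim_{T\to\infty}\Bigl|\frac1T\int_0^Te^{-i\nu_jt}I'(t)\,dt\Bigr|
\le|\nu_j|\sup_{t\ge0}|I(t)|.
\]
So $c_je_j(z)$ is bounded in $j$ for every $z$. Now choose $z$ with $\varphi(z)>be^{-\varepsilon}$ and all $h_l(z)\ne0$. Then $|c_je_j(z)|^{1/n_j}\to e^{2\varepsilon}\varphi(z)/b>1$, a contradiction.
\end{proof}

\subsection{The non-commutative case}

It remains to prove that \eqref{P} is necessary when $\A/\rad\A$ is not commutative. We do this by constructing semicocycles which violate \eqref{growth}. Two published results are used.

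\begin{itemize}
\item[(a)] (Aupetit \cite{Au}, Zem\'anek \cite{Ze}.) If there is a constant $C$ with $r(ab)\le C\,r(a)r(b)$ for all $a,b\in\A$, then $\A/\rad\A$ is commutative.
\item[(b)] (Grauert's theorem, as extended by Bungart \cite{Bu}; see also \cite[Chapter 5]{GL}.) Let $\E$ be a unital Banach algebra and $\{U_j\}$ an open cover of $\D$. If $g_{jk}\in\Hol(U_j\cap U_k,\E_*)$ satisfy $g_{jk}g_{kl}=g_{jl}$, then $g_{jk}=g_jg_k^{-1}$ for some $g_j\in\Hol(U_j,\E_*)$.
\end{itemize}

We need (b) in the following standard form.

\begin{lemma}\label{lem-dbar}
For every $\theta\in C^1(\D,\E)$ there is $R\in C^1(\D,\E_*)$ with $\partial R/\partial\bar x=-R\theta$.
\end{lemma}

\begin{proof}
Fix $x_0\in\D$ and a smooth compactly supported function $\eta$ on $\C$ which equals $1$ near $0$. For small $\varepsilon>0$, put $\theta_\varepsilon(\xi)=\varepsilon\eta(\xi)\theta(x_0+\varepsilon\xi)$. Consider the space of $C^1$ mappings $\C\to\E$ which are bounded together with their first derivatives. On it the operator $v\mapsto\frac1{\pi\xi}*(v\theta_\varepsilon)$ has norm $O(\varepsilon)$. So the equation $v=1-\frac1{\pi\xi}*(v\theta_\varepsilon)$ has a solution close to $1$, and $v((x-x_0)/\varepsilon)$ is an invertible solution of our equation near $x_0$.

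Cover $\D$ by open sets $U_j$ carrying such solutions $R_j$. The mappings $R_jR_k^{-1}$ are holomorphic, so by (b) they equal $g_jg_k^{-1}$. Then $R=g_j^{-1}R_j$ is a global solution.
\end{proof}

Our model is the group of rotations of the bidisk
\[
\Phi_t(x,y)=(e^{it}x,\,e^{-i\alpha t}y),\qquad\alpha>0 .
\]
Its multivalued first integral $x^\alpha y$ tends to $0$ as $x\to0$. This will allow us to prescribe the time-$2\pi$ map of a semicocycle, up to cohomology, while keeping the generator holomorphic across $x=0$.

\begin{propo}\label{pr-model}
Suppose that $\A/\rad\A$ is not commutative. Let $B_0\in\A$, $\alpha>0$, $\varepsilon\in(0,1)$ and $L>0$, and let $p$ be an integer with $p\alpha\ge2\|B_0\|+3$. Then there is a semicocycle over $\{\Phi_t\}_{t\ge0}$ whose generator $B\in\Hol(\D^2,\A)$ satisfies $B(x,y)=B_0+O(y^p)$, and such that, for some $C>0$,
\[
\max_{|y|=\varepsilon}\|\Gamma_{2\pi m}(\varepsilon,y)\|\ge CL^m,\qquad m\in\N .
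\]
\end{propo}

\begin{proof}
\emph{Step 1: the return map.} Put $a_1=ce^{-2\pi B_0}$, with $c>0$ so small that $r(a_1)<1$. By (a) and homogeneity, $r(ab)$ is unbounded on the set of pairs with $r(a)<1$ and $r(b)<1$. So we can choose $a_2,a_3$ with
\begin{equation}\label{choice}
r(a_2)<1,\qquad r(a_3)<1,\qquad c\,\varepsilon^{3p(1+\alpha)}\,r(a_2a_3)\ge L .
\end{equation}
The polynomial
\[
Q(w)=(1+wa_1)(1+wa_2)(1+wa_3)
\]
takes invertible values for $|w|\le1$.

\emph{Step 2: smooth gluing.} Write $x=e^u$, with $u$ in the half-strip
\[
\Sigma=\{u:\ \Re u<0,\ -1<\Im u<2\pi+1\}.
\]
In the coordinates $(u,y)$ the generator of $\Phi_t$ is $X=i\partial_u-i\alpha y\partial_y$. The functions
\[
w(u,y)=e^{p\alpha u}y^p,\qquad E(u)=e^{-iuB_0}
\]
satisfy $|w|<1$, $Xw=0$ and $XE=B_0E$ on $\Sigma\times\D$. Take a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put
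\[
S(u,y)=E(u)\,Q\bigl(\chi(\Im u)\,w(u,y)\bigr)\,E(u)^{-1}.
\]

Let $\E$ be the Banach algebra of bounded mappings $v\in\Hol(\D,\A)$ with $v(y)=v(0)+O(y^p)$, under the supremum norm. We regard $S$ as a smooth mapping $\Sigma\to\E_*$. On $\Sigma$ we have $\|E(u)^{\pm1}\|=O(|x|^{-\|B_0\|})$ and $|w|\le|x|^{p\alpha}$. By the choice of $p$, the mappings $S^{\pm1}-1$ and their first and second derivatives with respect to $\Re u$ and $\Im u$ are $O(|x|^3)$.

Since $\partial_{\bar u}S=0$ unless $1\le\Im u\le2$, the formula
\[
\theta(e^u)=e^{-\bar u}\,(\partial_{\bar u}S)\,S^{-1},\qquad u\in\Sigma,
\]
defines a single-valued smooth mapping $\theta:\D\setminus\{0\}\to\E$. It is $O(|x|^2)$, and its first derivatives in $x$ and $\bar x$ are $O(|x|)$. Setting $\theta(0)=0$, we get $\theta\in C^1(\D,\E)$.

\emph{Step 3: holomorphic correction.} Take $R$ from Lemma~\ref{lem-dbar}, and write $R(x,y)$ for the value of $R(x)\in\E$ at $y$. Since $\theta(x)$ vanishes at $y=0$, the mapping $R(x,0)$ is holomorphic in $x$. Multiplying $R$ on the left by $R(x,0)^{-1}$, we may assume that $R(x,0)=1$. Multiplying next by $R(0,y)^{-1}$, we may also assume that $R(0,y)=1$. Neither operation affects the equation for $R$.

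The mapping $H(u)=R(e^u)S(u)$ satisfies
\[
\partial_{\bar u}H=-e^{\bar u}R\,\theta\,S+R\,\partial_{\bar u}S=0 .
\]
So $H\in\Hol(\Sigma,\E_*)$. Moreover, $H(u,y)=1+O(y^p)$, and $H(u)\to1$ in $\E$ as $\Re u\to-\infty$. Put
\[
Y(u,y)=H(u,y)E(u)=R(e^u,y)\,E(u)\,Q\bigl(\chi(\Im u)w(u,y)\bigr).
\]
This mapping is holomorphic and invertible on $\Sigma\times\D$. For $|\Im u|<1$,
\begin{equation}\label{monod}
Y(u+2\pi i,y)=Y(u,y)\,e^{2\pi B_0}\,Q\bigl(w(u+2\pi i,y)\bigr).
\end{equation}
Define
\[
B=(XY)Y^{-1}=(XH)H^{-1}+HB_0H^{-1}.
\]
By \eqref{monod} and $Xw=0$, we have $B(u+2\pi i,y)=B(u,y)$ for $|\Im u|<1$. So $B$ is a holomorphic function of $(x,y)\in(\D\setminus\{0\})\times\D$. By the Cauchy estimates, $XH\to0$ as $\Re u\to-\infty$ with $0\le\Im u\le2\pi$, locally uniformly in $y$. Hence $B\to B_0$ as $x\to0$, and $B$ extends holomorphically to $\D^2$. From $H=1+O(y^p)$ we get $B=B_0+O(y^p)$.

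\emph{Step 4: growth.} Let $\Gamma$ be generated by $B$. Put $u_0=\log\varepsilon$, $Y_0(y)=Y(u_0,y)$ and $q=e^{-2\pi i\alpha}$. Since $XY=BY$,
\[
\Gamma_t(\varepsilon,y)=Y(u_0+it,e^{-i\alpha t}y)\,Y_0(y)^{-1},\qquad0\le t\le2\pi .
\]
As $w(u_0+2\pi i,qy)=\varepsilon^{p\alpha}y^p$, formula \eqref{monod} gives
\[
\Gamma_{2\pi}(\varepsilon,y)=Y_0(qy)\,G(y)\,Y_0(y)^{-1},\qquad
G(y)=e^{2\pi B_0}Q(\varepsilon^{p\alpha}y^p).
\]
Consequently,
\[
\Gamma_{2\pi m}(\varepsilon,y)=Y_0(q^my)\,G_m(y)\,Y_0(y)^{-1},\qquad
G_m(y)=G(q^{m-1}y)\cdots G(y).
\]
We now apply Herman's argument \cite{He}. The coefficient of $y^{3pm}$ in the polynomial $G_m$ is a unimodular multiple of $(c\,\varepsilon^{3p\alpha}a_2a_3)^m$. By the Cauchy inequality and \eqref{choice},
\[
\max_{|y|=\varepsilon}\|G_m(y)\|\ge\bigl(c\,\varepsilon^{3p(1+\alpha)}\bigr)^m\|(a_2a_3)^m\|\ge L^m .
\]
Since $Y_0$ and $Y_0^{-1}$ are bounded on the circle $|y|=\varepsilon$, the assertion follows.
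\end{proof}

Transferring this construction to $\DD$, we arrive at the main result.

\begin{theorem}\label{th-main}
Let $\Ff$ be a semigroup on a bounded taut domain $\DD\subset\C^n$, with generator $f$ and fixed point $0\in\DD$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $-f'(0)$. Let $\A$ be a unital Banach algebra such that $\A/\rad\A$ is not commutative, and let $B_0\in\A$. The following are equivalent:
\begin{itemize}
\item[(i)] every semicocycle over $\Ff$ with $B(0)=B_0$ is linearizable on $\DD$;
\item[(ii)] $0\notin\conv\{\lambda_1,\dots,\lambda_n\}$, and $\ip{k}{\lambda}-\ad_{B_0}$ maps $\A$ onto $\A$ for every $k\in\Z_+^n\setminus\{0\}$.
\end{itemize}
Moreover, if $0\in\conv\{\lambda_1,\dots,\lambda_n\}$, then for every $p\in\N$ there is a non-linearizable semicocycle over $\Ff$ with $B(z)=B_0+O(|z|^p)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr-res}, it suffices to prove the last assertion, and we may take $p$ large. If \eqref{P} fails, then after renumbering either $\omega_1=0$ or $\omega_1>0>\omega_2$. Let $h_j$ be as in Lemma~\ref{lem-str}.

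If $\omega_1=0$, the mapping $B=B_0+ch_1^p$ generates $\Gamma_t(z)=e^{tch_1(z)^p}e^{tB_0}$. Choose $z\in\DD$ and $c\in\C$ with $\Re(ch_1(z)^p)>2\|B_0\|$. Since $\|e^{tB_0}\|\ge e^{-t\|B_0\|}$, estimate \eqref{growth} fails.

If $\omega_1>0>\omega_2$, put $\alpha=-\omega_2/\omega_1$ and $h=(h_1,h_2):\DD\to\D^2$. Then $h\circ F_t=\Phi_{\omega_1t}\circ h$. Let $K\subset\DD$ be a compact neighborhood of $0$. Since $h$ is a submersion at $0$, the set $h(K)$ contains $\{|x|\le\varepsilon,\ |y|\le\varepsilon\}$ for some $\varepsilon>0$. Apply Proposition~\ref{pr-model} with $B_0/\omega_1$ in place of $B_0$ and with $L>e^{2\pi\|B_0\|/\omega_1}$. We obtain a semicocycle $\widehat\Gamma$ with generator $\widehat B$. Then $\Gamma_t=\widehat\Gamma_{\omega_1t}\circ h$ is a semicocycle over $\Ff$, its generator is $\omega_1\widehat B\circ h=B_0+O(|z|^p)$, and
\[
\max_{z\in K}\|\Gamma_{2\pi m/\omega_1}(z)\|\ge CL^m,\qquad m\in\N .
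\]
Again \eqref{growth} fails, so $\Gamma$ is not linearizable.
\end{proof}

\medskip

We end with several remarks on the scope of these results.

(1) Let $\A=M_m(\C)$ with $m\ge2$, and let $\beta_1,\dots,\beta_m$ be the eigenvalues of $B_0$. Then $B_0$ is rigid if and only if \eqref{P} holds and $\ip{k}{\lambda}\ne\beta_j-\beta_l$ for all $j,l$ and all $k\in\Z_+^n\setminus\{0\}$.

(2) On the disk, \eqref{P} just says that $\lambda\ne0$. In that case Proposition~\ref{pr-res} shows, for every algebra, that $B_0$ is rigid if and only if $k\lambda-\ad_{B_0}$ is onto for all $k\ge1$. This includes the groups of elliptic automorphisms. If $\lambda=0$, no element is rigid, since the case $\omega_1=0$ of the last proof makes no use of the assumption on $\A$.

(3) Consider $F_t^\pm(z)=(e^{it}z_1,e^{\pm i\sqrt2\,t}z_2)$ on the unit ball of $\C^2$, and $B_0=0$. Neither group has resonances, and both satisfy \eqref{subexp}. Over $F_t^+$, the element $0$ is rigid in every algebra. Over $F_t^-$, it is rigid in $\C$ but not in $M_2(\C)$.

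(4) For attractive fixed points, the sufficiency argument extends to a domain $\DD\ni0$ in a Banach space, which is the setting of \cite{EJK3}. Suppose that $\Ff$ has a holomorphic generator $f$ with $f(0)=0$, that $F_t(z)\to0$ for all $z\in\DD$, and that $\sigma(A)\subset\{\Re\zeta<0\}$. \emph{If $\sigma(\ad_{B_0})$ contains no sum of one or more points of $\sigma(-A)$, with repetitions allowed, then every $B\in\Hol(\DD,\A)$ with $B(0)=B_0$ generates a linearizable semicocycle.}

Indeed, on the space of bounded $j$-linear mappings, $D_j+\ad_{B_0}$ is a sum of $j+1$ commuting operators. Of these, $j$ have spectrum in $\sigma(A)$ and one has spectrum in $\sigma(\ad_{B_0})$ (this argument is known; cf.~\cite{CFL}). The sum is therefore invertible. It commutes with symmetrization, so \eqref{homol} is solvable. The proof of Lemma~\ref{lem-loc} does not use finite dimension, and gives an invertible solution $M$ on an $\Ff$-invariant open neighborhood $U$ of $0$. By \eqref{transport}, the formula $M(z)=T_t^1(z)M(F_t(z))$ extends it consistently to $\bigcup_tF_t^{-1}(U)=\DD$.

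(5) The assumption on $\A$ in Theorem~\ref{th-main} cannot be weakened to non-commutativity. Take the group $F_t^-$ from (3), the algebra of upper triangular $2\times2$ matrices, and $B(0)=0$. By Theorem~\ref{th-comm}, a diagonal mapping $M$ removes the diagonal of $B$. The new generator vanishes at $0$ and takes values in the commutative algebra spanned by $1$ and the matrix unit $E_{12}$, so Theorem~\ref{th-comm} applies again. Thus $0$ is rigid although \eqref{P} fails.

(6) Theorems~\ref{th-comm} and \ref{th-main} answer (Q1) for all semisimple algebras, and Proposition~\ref{pr-res} answers it for all algebras under \eqref{P}. We have no general criterion in the remaining case, where $n\ge2$, condition \eqref{P} fails, and $\A$ is non-commutative but is commutative modulo its radical.

\end{document}
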